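\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\mathop{\rm supp}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title{Phase transitions in a quartic external field:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equilibrium measures on the real line in a quartic external field, or
equivalently, the limit spectra of the quartic Hermitian matrix model.
Mart\'{\i}nez-Finkelshtein, Orive and Rakhmanov classified their phase transitions with respect
to the total mass by following the trajectories of a dynamical system. We give a short proof of
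the whole classification that uses no differential equations. All one-cut equilibrium measures
lie on one explicit curve, and along this curve a single convex function,
$5c^2/12+2p/3+q/(3c)$, decides which transitions take place. The only result quoted without
proof is the classical existence, uniqueness and characterization of the equilibrium measure.
\end{abstract}

\section{Introduction}

The eigenvalues of a large random Hermitian matrix with a polynomial potential fill a finite
number of intervals, or cuts. Their limit distribution is an equilibrium measure, whose total
mass $t$ plays the role of temperature or time. The number of cuts may change with $t$, and
quartic potentials are the simplest ones for which it does.

The complete picture for these potentials is due to Mart\'{\i}nez-Finkelshtein, Orive and
Rakhmanov \cite[Section~5, Theorem~14]{MOR}. It depends only on the slope of the line joining
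the global minimum point of the potential to another of its critical points in $\C$. Above a
critical slope there is always one regular cut. At the critical slope the density degenerates
once, at an endpoint. Below it, a second cut is present during one bounded interval of time.
Our goal is a simpler proof of this result, which is stated as Theorem~\ref{thm:main} below.

\subsection{Equilibrium measure and its singularities}\label{sec:def}

Throughout, $\varphi$ is a real polynomial of degree four with positive leading coefficient.
The Cauchy transform, the total potential and the total energy of a measure $\nu$ on $\R$ are
\begin{gather*}
C^\nu(z)=\int\frac{d\nu(x)}{x-z},\qquad
W^\nu(x)=\varphi(x)-\int\log|x-y|\,d\nu(y),\\
I_\varphi[\nu]=-\iint\log|x-y|\,d\nu(x)\,d\nu(y)+2\int\varphi\,d\nu .
\end{gather*}
We use the following classical facts \cite[Theorems I.1.3 and I.3.3]{ST}. For each $t>0$, the
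energy $I_\varphi$ has a unique minimizer $\lambda_t$ among the positive Borel measures of mass
$t$ on $\R$. It has finite energy and compact support $S_t$. A compactly supported positive
measure $\nu$ of mass $t$ with continuous potential equals $\lambda_t$ if and only if, for some
constant $\ell$,
\begin{equation}\label{eq:equil}
W^\nu=\ell\ \text{ on }\supp\nu,\qquad W^\nu\ge\ell\ \text{ on }\R .
\end{equation}

As in \cite{KM,MOR}, we say that $\lambda_t$ has a singularity
\begin{itemize}
\item of \textbf{type I} if $W^{\lambda_t}=\ell$ at a point of $\R\setminus S_t$;
\item of \textbf{type II} if its density vanishes at an interior point of $S_t$;
\item of \textbf{type III} if its density vanishes faster than a square root at an endpoint of a
cut.
\end{itemize}
Otherwise $\lambda_t$ is \emph{regular}.

\subsection{Earlier work and the method}

The one-cut solution of the even quartic model goes back to \cite{BIPZ}. For non-symmetric
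quartic fields, the fusion of two cuts was studied by Bleher and Eynard \cite{BE}, and the birth
of a cut by \'Alvarez, Mart\'{\i}nez Alonso and Medina \cite{AMM}. A phase diagram was sketched
by Claeys and Grava \cite{CG}, and later computed, in part numerically, by Tekel \cite{Tekel}.

The only proof of the full classification known to us is the one in \cite{MOR}; its method was
extended to rational fields in \cite{OS}. It starts from the theorem of Buyarov and Rakhmanov
\cite{BR} that $d\lambda_t/dt$ is the Robin measure of $S_t$. This gives a singular system of
ODEs for the endpoints and the other zeros of the density. One then has to follow the solution
through each phase, show that collisions occur in finite time, and continue past them. Fields
with real and with non-real critical points are treated separately, and the critical slope is
obtained by elimination from a polynomial system.

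We do not follow $\lambda_t$ in time. Instead we list all the one-cut equilibrium measures,
using the half-length $r$ of the cut as the parameter. Three observations make this sufficient.
\begin{enumerate}
\item The center $c$ of the cut is a monotone function of $r$, and the discriminant of the
quadratic factor of the density is, up to a negative constant, an explicit convex function
$D(c)$. The sign of $\min D$ gives the critical slope.
\item At a zero of $D$, the double zero of this factor is outside the cut, at its endpoint, or
inside it, according to the sign of $D'$.
\item By the uniqueness of $\lambda_t$, the mass is one-to-one on our list. This puts the
transitions in order. The masses missing from the list have two cuts, and a count of degrees
shows that they are regular. Thus no two-cut measure has to be constructed.
\end{enumerate}

Several ingredients are known, and we include their short proofs. Lemma~\ref{lem:R} is the
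quartic case of a representation found in \cite{GR,DKM}, and its proof is the Schiffer variation
indicated in \cite{MOR}. The one-cut formulas in Lemma~\ref{lem:one} are standard; see e.g.\
\cite[(42)--(45)]{Tekel}. Identity \eqref{eq:deriv} is the algebraic one-cut form of the formula
of \cite{BR}. The idea of detecting the birth of a cut by the decreasing function $F$ in
\eqref{eq:F} is taken from \cite{MOR}.

Section~\ref{sec:repr} contains the two lemmas, and Section~\ref{sec:quartic} the theorem and its
proof. Section~\ref{sec:dyn} is not needed for the theorem. It shows that the finer dynamical
description given in \cite{MOR} can be recovered afterwards.

\section{Representation of the equilibrium measure}\label{sec:repr}

Real affine changes of the variable, addition of a constant to $\varphi$, and multiplication of
$\varphi$ and $t$ by the same positive number take equilibrium measures to equilibrium measures
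and preserve the types of singularities. Hence we may assume that
\begin{equation}\label{eq:norm}
\varphi(x)=\frac{x^4}{4}+\frac{p\,x^2}{2}-qx,\qquad p\in\R,\quad q\ge0 .
\end{equation}

\subsection{The $(A,B)$-representation and the two-cut case}

\begin{lemma}\label{lem:R}
The support $S_t$ consists of $k\le2$ disjoint non-degenerate intervals. Let $A$ be the monic
polynomial of degree $2k$ vanishing at their endpoints, with $A^{1/2}(z)\sim z^k$ at infinity.
There is a real monic polynomial $B$ of degree $3-k$ such that
\begin{equation}\label{eq:AB}
C^{\lambda_t}+\varphi'=BA^{1/2}\ \text{ in }\C\setminus S_t,\qquad
d\lambda_t=\frac1\pi|B|\sqrt{|A|}\,dx\ \text{ on }S_t .
\end{equation}
If $k=2$, then the zero of $B$ lies in the gap and $\lambda_t$ is regular.
\end{lemma}

\begin{proof}
Let $h$ be a smooth real function. The energy of the image of $\lambda_t$ under
$x\mapsto x+\varepsilon h(x)$ is minimal at $\varepsilon=0$, so that
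\[
\iint\frac{h(x)-h(y)}{x-y}\,d\lambda_t(x)\,d\lambda_t(y)=2\int\varphi'h\,d\lambda_t .
\]
By linearity we may take $h(x)=1/(x-z)$ with $z\notin\R$. The left side is then
$-C^{\lambda_t}(z)^2$, and completing the square gives
\begin{equation}\label{eq:R}
\bigl(C^{\lambda_t}+\varphi'\bigr)^2(z)
=\varphi'(z)^2-2\int(z^2+zx+x^2+p)\,d\lambda_t(x)=:R_t(z),
\end{equation}
a real monic polynomial of degree six. As a square root of a polynomial,
$C^{\lambda_t}+\varphi'$ extends continuously from the upper half-plane to $\R$. By Stieltjes
inversion, $\lambda_t$ has the density $\pi^{-1}\sqrt{\max(-R_t,0)}$; in particular its
potential is continuous. Thus $S_t$ is the closure of $\{x\in\R: R_t(x)<0\}$, and its endpoints
are the real zeros of $R_t$ of odd order. Non-real zeros have even order by \eqref{eq:R}. Hence
$R_t=AB^2$, and \eqref{eq:AB} follows.

On $\R\setminus S_t$ we have $(W^{\lambda_t})'=BA^{1/2}$. By \eqref{eq:equil} and Rolle's
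theorem, $B$ vanishes in each gap, so $k-1\le3-k$. If $k=2$, the only zero of $B$ is in the gap,
which excludes types II and III. A singular point of type I would be a minimum of
$W^{\lambda_t}$, hence a zero of $B$. Rolle's theorem would then give a second zero between it
and the nearest point of $S_t$, which is impossible.
\end{proof}

The zeros of $B$ in $\R\setminus S_t$ are the critical points of $W^{\lambda_t}$ there. Following
\cite{MOR}, we speak of a \emph{birth of new local extrema} when two conjugate zeros of $B$ meet
on $\R\setminus S_t$ and continue as two simple real zeros. By Lemma~\ref{lem:R}, neither this
event nor a singularity can occur when there are two cuts.

\subsection{The one-cut case}

For $r\ge0$ we define a solution $c=c(r)$ of
\begin{equation}\label{eq:center}
\varphi'(c)+\tfrac32\,c\,r^2=0
\end{equation}
as follows. If $q=0$, we take $c=0$. If $q>0$, the equation reads $\frac32r^2=q/c-c^2-p$. The
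right side has negative derivative on $(0,\infty)$ and takes every real value, and we let $c(r)$
be the unique positive solution. It is smooth and strictly decreasing, and $c(r)\to0$ as
$r\to\infty$. In both cases put $a_1=c-r$, $a_2=c+r$, and
\begin{equation}\label{eq:data}
\begin{aligned}
A(x)&=(x-c)^2-r^2, & B(x)&=\Bigl(x+\frac c2\Bigr)^2+D,\\
D&=\frac{3c^2}4+p+\frac{r^2}2,\qquad & \tau(r)&=\frac{(3c^2+p)r^2}{2}+\frac{3r^4}8 .
\end{aligned}
\end{equation}
For $r>0$, let $\mu_r$ be the signed measure $\pi^{-1}B\sqrt{-A}\,dx$ on $[a_1,a_2]$. We call $r$
\emph{admissible} if $\mu_r=\lambda_t$ for some $t>0$, and \emph{regular} if, in addition, this
measure is regular.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(i)] If $S_t$ is an interval of length $2r$, then $\lambda_t=\mu_r$, and the polynomials
$A$, $B$ of Lemma~\ref{lem:R} are those in \eqref{eq:data}.
\item[(ii)] The mass of $\mu_r$ is $\tau(r)$. A number $r>0$ is admissible if and only if
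\[
B\ge0\ \text{ on }[a_1,a_2]\qquad\text{and}\qquad
H(x):=\int_x^{a_1}B\sqrt A\,dy\ge0\ \text{ for }x<a_1 .
\]
In this case the singular points of type I are the zeros of $H$ in $(-\infty,a_1)$. Those of
types II and III are the zeros of $B$ in $(a_1,a_2)$ and in $\{a_1,a_2\}$, respectively.
\item[(iii)] For all $r>0$,
\begin{equation}\label{eq:deriv}
B\,\partial_rA+2A\,\partial_rB=-2\tau'(r),\qquad \tau'(r)=r\bigl(1-c'(r)\bigr)B(a_1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For the moment let $c\in\R$ and $r>0$ be arbitrary in \eqref{eq:data}, and put $w=z-c$.
Multiplying $\varphi'=w^3+3cw^2+(3c^2+p)w+\varphi'(c)$ by
$A^{-1/2}=w^{-1}+\frac12r^2w^{-3}+\frac38r^4w^{-5}+\cdots$ we get
\begin{equation}\label{eq:exp}
\frac{\varphi'}{A^{1/2}}=B+\frac{\varphi'(c)+\frac32cr^2}{w}+\frac{\tau}{w^2}
+\frac{\frac12r^2\varphi'(c)+\frac98cr^4}{w^3}+\cdots .
\end{equation}

(i) Let $S_t=[c-r,c+r]$. By Lemma~\ref{lem:R}, the left side of \eqref{eq:exp} is the sum of the
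polynomial $B$ of that lemma and
\[
-\frac{C^{\lambda_t}}{A^{1/2}}=\frac t{w^2}+\frac1{w^3}\int(x-c)\,d\lambda_t(x)+\cdots .
\]
So the two polynomials $B$ agree, \eqref{eq:center} holds, and
$\int x\,d\lambda_t=c\,(t+\frac38r^4)$. It remains to see that $c$ is the solution of
\eqref{eq:center} chosen above. Reflecting $\lambda_t$ in the origin changes its energy by
$4q\int x\,d\lambda_t$. If $q>0$, minimality gives $c\ge0$, and $c\ne0$ by \eqref{eq:center}. If
$q=0$, then $\lambda_t$ is symmetric by uniqueness, so $c=0$.

(ii) By \eqref{eq:center} and \eqref{eq:exp},
\begin{equation}\label{eq:infty}
BA^{1/2}-\varphi'=-\tau(r)/z+\mathcal O(z^{-2}),\qquad z\to\infty .
\end{equation}
This function is bounded and holomorphic off $[a_1,a_2]$, with jump $2iB\sqrt{-A}$ across the
interval. By Cauchy's formula it equals $C^{\mu_r}$. Hence $\mu_r$ has mass $\tau(r)$, and
$(W^{\mu_r})'$ is the real part of the boundary value of $BA^{1/2}$. So $W^{\mu_r}$ equals a
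constant $\ell$ on $[a_1,a_2]$, it equals $\ell+H(x)$ for $x<a_1$, and it equals
$\ell+\int_{a_2}^xB\sqrt A\,dy$ for $x>a_2$. Since $a_2>-c/2$, the polynomial $B$ increases on
$[a_2,\infty)$, so the last integral is positive whenever $B(a_2)\ge0$. Now apply
\eqref{eq:equil}.

(iii) Differentiate the Laurent series \eqref{eq:infty} in $r$ and multiply by $2A^{1/2}$. We
find that the polynomial $B\,\partial_rA+2A\,\partial_rB$ tends to $-2\tau'(r)$ at infinity, so
it is equal to this constant. Its value at $a_1$ gives the second formula.
\end{proof}

\section{The quartic external field: classification}\label{sec:quartic}

Let $\zeta_0$ be a point of global minimum of $\varphi$ on $\R$, and let $\zeta_1$ be one of the
two remaining zeros of $\varphi'$, counted with multiplicity. Put
\[
sl(\varphi)=\left(\frac{\Im\zeta_1}{\zeta_0-\Re\zeta_1}\right)^2,
\]
with $sl(\varphi)=+\infty$ if $\Re\zeta_1=\zeta_0$. This number is not affected by the
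normalization \eqref{eq:norm}. The polynomial
\[
P(\sigma)=32\sigma^3-17\sigma^2+14\sigma-1
\]
has positive derivative on $\R$. We denote its only real zero by $s=0.077685\ldots$

\begin{theorem}[Mart\'{\i}nez-Finkelshtein, Orive, Rakhmanov]\label{thm:main}
As $t$ runs over $(0,\infty)$, the measure $\lambda_t$ behaves as follows.
\begin{description}
\item[Case $sl(\varphi)>s$.] For every $t$, the support is an interval and $\lambda_t$ is
regular. The non-real zeros of $R_t$ move monotonically away from $\R$ if and only if
$sl(\varphi)\ge1$.
\item[Case $sl(\varphi)=s$.] For every $t$, the support is an interval. Exactly one $\lambda_t$
is singular, and its singularity is of type III.
\item[Case $0<sl(\varphi)<s$.] There are $0<T_0<T_1<T_2<\infty$ such that $S_t$ has two cuts for
$T_1<t<T_2$ and one cut otherwise. New local extrema are born at $T_0$ only. There is a
singularity of type I at $T_1$, one of type II at $T_2$, and no other.
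\item[Case $sl(\varphi)=0$.] No birth of new local extrema occurs. If the point of global minimum
of $\varphi$ is unique, the rest of the previous case holds, with $0<T_1<T_2$. If there are two
such points, then for some $T_2>0$ the support has two cuts for $t<T_2$ and one cut for
$t\ge T_2$; the only singularity is of type II, at $T_2$.
\end{description}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:R} and \ref{lem:one}, $\lambda_t$ has one cut if $t=\tau(r)$ with $r$
admissible, and otherwise it has two cuts and is regular. We shall use two further facts.
\begin{enumerate}
\item[(a)] If $D\ge0$, then $r$ is admissible. It is regular unless $D=0$ and
$-c/2\in[a_1,a_2]$, in which case $-c/2$ is the only singular point. Indeed, $B\ge0$ on $\R$, so
$H>0$ on $(-\infty,a_1)$.
\item[(b)] The function $\tau$ is one-to-one on the set of admissible $r$, because $\lambda_t$ is
unique and the $\mu_r$ are distinct. It is also continuous, with $\tau(0)=0$ and
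$\tau(r)\to\infty$ as $r\to\infty$. Hence it increases on every admissible interval that starts
at $0$ or extends to $\infty$.
\end{enumerate}

\emph{Step 1: even fields.} Let $q=0$, so that $c=0$ and $B=x^2+D$ with $D=p+r^2/2$. If $p\ge0$,
then $sl(\varphi)=+\infty$. By (a) and (b), every $\lambda_t$ is regular with one cut, and the
zeros $\pm i\sqrt D$ move away from $\R$. If $p<0$, then $sl(\varphi)=0$ and $\varphi$ has two
global minima. Here $r$ is admissible exactly when $D\ge0$, that is, $r^2\ge-2p$. So there is one
cut exactly when $t\ge T_2:=p^2/2$, and the only singularity is of type II, at $T_2$.

\medskip
\emph{Step 2: the function $D$.} From now on $q>0$. Since $\varphi(x)<\varphi(-x)$ for $x>0$ and
$\varphi'(0)\neq0$, the global minimum is attained only at $c(0)$, the unique positive zero of
$\varphi'$. After a dilation we may assume that $c(0)=2$. Then, for some $\sigma>-1/9$,
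\[
\varphi'(x)=(x-2)\bigl((x+1)^2+9\sigma\bigr),\qquad p=9\sigma-3,\qquad q=18\sigma+2,
\]
and $sl(\varphi)=\max(\sigma,0)$. As $r$ increases from $0$ to $\infty$, $c$ decreases from $2$
to $0$. Eliminating $r^2$ by means of \eqref{eq:center}, we obtain the two formulas on which the
proof rests:
\begin{equation}\label{eq:key}
\boxed{\;D=D(c)=\frac{5c^2}{12}+\frac{2p}3+\frac q{3c},\qquad
A\Bigl(-\frac c2\Bigr)=\frac{9c^2}{4}-r^2=D(c)+3cD'(c).\;}
\end{equation}
The function $D$ is strictly convex on $(0,\infty)$, with $D(2)=9\sigma$ and $D(0+)=+\infty$. Its
minimum is at $c_*=(2q/5)^{1/3}$. We have $c_*<2$ if and only if $\sigma<1$, and then we write
$c_*=c(r_*)$. The minimum value $D(c_*)=(15c_*^2+8p)/12$ has the sign of
\begin{equation}\label{eq:P}
(15c_*^2)^3+(8p)^3=4\,(135q^2+128p^3)=108^2\,P(\sigma),
\end{equation}
which is the sign of $\sigma-s$.

\medskip
\emph{Step 3: $\sigma\ge s$.} Now $D\ge0$ throughout. By (a) and (b), every $r$ is admissible and
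$\tau$ is an increasing bijection of $(0,\infty)$, so there is always one cut. If $\sigma>s$,
every $r$ is regular. The non-real zeros of $R_t$ are $-c/2\pm i\sqrt D$, and $D$ increases with
$r$ on all of $(0,\infty)$ if and only if $c_*\ge2$, that is, $\sigma\ge1$. If $\sigma=s$, then
$D$ vanishes only at $r_*$, where also $D'=0$. By \eqref{eq:key}, the double zero $-c/2$ of $B$
is then an endpoint of the cut. This is a singularity of type III.

\medskip
\emph{Step 4: $\sigma<s$, the admissible values of $r$.} By convexity, the set of $r>0$ with
$D<0$ is an interval $(r_0,r_2)$, where $0\le r_0<r_*<r_2<\infty$, and $r_0>0$ if and only if
$\sigma>0$. By (a), all $r>0$ outside $[r_0,r_2]$ are regular. The second formula in
\eqref{eq:key} gives the following.
\begin{itemize}
\item If $r=r_0>0$, then $D=0<D'$, so $-c/2<a_1$, and $r_0$ is regular.
\item If $r=r_2$, then $D=0>D'$, so $-c/2\in(a_1,a_2)$ is a singular point of type II.
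\item If $r_*\le r<r_2$, then $D<0$ and $D'\le0$, so $-c/2\in(a_1,a_2)$ and $B(-c/2)<0$. Such $r$
are not admissible.
\end{itemize}
It remains to examine $(r_0,r_*)$. On its closure the zeros of $B$ are
$b_\pm=-c/2\pm\sqrt{-D}$, and
\[
b_+-a_1=r-\tfrac32c+\sqrt{-D}
\]
is a sum of three increasing functions of $r$. We have just seen that it is positive at $r_*$,
and negative at $r_0$ if $r_0>0$. If $r_0=0$, its value there is $-3+3\sqrt{-\sigma}<0$. So it
vanishes at a single point $\hat r\in(r_0,r_*)$. For $\hat r<r<r_*$ the interval $(b_-,b_+)$, on
which $B<0$, meets $(a_1,a_2)$, and $r$ is not admissible.

For $r_0<r\le\hat r$ we have $B\ge0$ on $[a_1,a_2]$. The function $H$ decreases on
$(-\infty,b_-]$, increases on $[b_-,b_+]$, and decreases to $0$ on $[b_+,a_1]$. So everything
depends on the sign of
\begin{equation}\label{eq:F}
F(r):=H(b_-)=\int_{b_-}^{a_1}B\sqrt A\,dx ,
\end{equation}
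which is continuous on $[r_0,\hat r]$. At $\hat r$ the integrand is negative, so $F(\hat r)<0$.
Next, $F(r_0)>0$: if $r_0>0$, then $B$ is a square there, and if $r_0=0$, then
$B\sqrt A=-\varphi'$ and $F(0)=\varphi(b_-)-\varphi(2)>0$. Finally, for $r_0<r<\hat r$ we have
$B(a_1)>0$ and $c'<0$, so $\tau'(r)>0$ by \eqref{eq:deriv}. The integrand in \eqref{eq:F}
vanishes at both limits, and \eqref{eq:deriv} gives
\[
F'(r)=-\tau'(r)\int_{b_-}^{a_1}\frac{dx}{\sqrt A}<0 .
\]
Thus $F$ has exactly one zero $r_1\in(r_0,\hat r)$. By Lemma~\ref{lem:one}(ii), all
$r\in(r_0,r_1)$ are regular, $r_1$ is admissible with the single singular point $b_-$, of type I,
and no $r\in(r_1,\hat r]$ is admissible. Altogether, the admissible set is
$(0,r_1]\cup[r_2,\infty)$, and only $r_1$ and $r_2$ are singular.

\medskip
\emph{Step 5: $\sigma<s$, the order of the transitions.} Put $T_j=\tau(r_j)$ for $j=0,1,2$. By
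(b), $\tau$ maps $(0,r_1]$ and $[r_2,\infty)$ increasingly onto $(0,T_1]$ and $[T_2,\infty)$, and
these two sets are disjoint. Hence $T_0<T_1<T_2$, and there are two cuts exactly when
$T_1<t<T_2$. The zeros of $B$ are non-real for $0<t<T_0$ and for $t>T_2$, and they are real,
simple and outside $S_t$ for $T_0<t<T_2$. If $\sigma>0$, then $T_0>0$, and at this time they meet
at $-c/2<a_1$; this is the only birth of new local extrema. If $\sigma\le0$, then $T_0=0$ and
there is none.
\end{proof}

\begin{remark}
By \eqref{eq:P}, a field \eqref{eq:norm} has a singularity of type III if and only if
$135q^2+128p^3=0$ and $q\ne0$, in agreement with \cite{MOR}. It occurs when $c^2=-8p/15$ and
$r=3c/2$, that is, at $t=9p^2/10$. For $0<sl(\varphi)<s$, the centers of the cut at $T_0$ and
$T_2$ are the two positive roots of $5c^3+8pc+4q=0$.
\end{remark}

\begin{example}
The field with $\varphi'(x)=x^3+4x^2+2x-8$ is mentioned in \cite{MOR}. A shift by $4/3$ gives
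$p=-10/3$ and $q=160/27$, so that a singularity of type III occurs for $c=4/3$, $r=2$ and $t=10$.
In the original variable, $d\lambda_{10}=\pi^{-1}(x+2)^2\sqrt{4-x^2}\,dx$ on $[-2,2]$.
\end{example}

\section{The dynamical system revisited}\label{sec:dyn}

Theorems 15 and 16 of \cite{MOR} also describe the motion of the zeros of $R_t$ within each
phase. Once the phases are known, this description requires only local arguments. In the two-cut
phase we write $a_1<\dots<a_4$ for the zeros of $A$, and $B(x)=x-b$. A dot denotes $d/dt$.

\begin{proposition}
\begin{enumerate}
\item[(i)] The polynomial $R_t$ is continuous in $t>0$. If $q>0$ and $sl(\varphi)<s$, the left
cut shrinks to the singular point of type I as $t\downarrow T_1$. Whenever $sl(\varphi)<s$, the
gap shrinks to the singular point of type II as $t\uparrow T_2$.
\item[(ii)] At a regular one-cut value of $t$, the endpoints $a_j$ and the simple zeros $b_j$ of
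$B$ satisfy
\[
\dot a_j=\frac{2}{A'(a_j)B(a_j)},\qquad \dot b_j=\frac1{A(b_j)B'(b_j)} .
\]
\item[(iii)] In the two-cut phase, define $\xi\in(a_2,a_3)$ by
$\int_{a_2}^{a_3}(x-\xi)\,dx/\sqrt A=0$. Then
\[
\dot a_j=\frac{2(a_j-\xi)}{A'(a_j)(a_j-b)},\qquad \dot b=\frac{b-\xi}{A(b)} .
\]
\end{enumerate}
In particular, $(-1)^j\dot a_j>0$ in (ii) and (iii), so that all cuts expand.
\end{proposition}

\begin{proof}
(i) The probability measure $\nu_t=\lambda_t/t$ minimizes $I_{\varphi/t}$. Let $t_n\to t>0$. The
kernels $-\log|x-y|+(\varphi(x)+\varphi(y))/t_n$ have a common lower bound
$\delta(x^4+y^4)-K$ with $\delta>0$, so comparison with $\nu_t$ bounds the fourth moments of
$\nu_{t_n}$. By lower semicontinuity, every weak limit point of $\nu_{t_n}$ minimizes
$I_{\varphi/t}$, and so equals $\nu_t$. Hence the first two moments converge, and
$R_{t_n}\to R_t$ by \eqref{eq:R}. In the two-cut phase the ordered zeros of $R_t$ are
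$a_1,a_2,b,b,a_3,a_4$. At $T_1$ the two smallest zeros equal $b_-$, and at $T_2$ the four middle
ones equal $-c/2$.

(ii) Here $\tau'(r)>0$, so $r$ is locally a smooth function of $t$, and \eqref{eq:deriv} becomes
$B\dot A+2A\dot B=-2$. Evaluate this at the zeros of $A$ and $B$.

(iii) Put $Q=(\varphi')^2-2tx^2$. By \eqref{eq:R}, $R_t-Q$ has degree at most one, so
\[
R_t(x)=(x-b)^2A(x)=Q(x)-Q(b)-Q'(b)(x-b).
\]
Use the last equality to define $A$ for independent $(t,b)$ near the given point. The partial
derivatives of the right side in $t$ and $b$ are $-2(x-b)^2$ and $-2A(b)(x-b)$. Therefore
$\Pi(t,b)=\int_{a_2}^{a_3}(x-b)\sqrt A\,dx$ satisfies
\[
\partial_t\Pi=-\int_{a_2}^{a_3}\frac{x-b}{\sqrt A}\,dx,\qquad
\partial_b\Pi=-A(b)\int_{a_2}^{a_3}\frac{dx}{\sqrt A}\ne0 .
\]
By \eqref{eq:equil}, $\Pi(t,b(t))=0$, and $b(t)$ is continuous by (i). The implicit function
theorem shows that $b(t)$ is smooth, with $A(b)\dot b=b-\xi$. Hence
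$\dot R_t=-2(x-b)(x-\xi)$, and it remains to use $\dot a_j=-\dot R_t(a_j)/R_t'(a_j)$.
\end{proof}

The motion of the non-real zeros $-c/2\pm i\sqrt{D}$ can be read from \eqref{eq:key}. If
$s\le sl(\varphi)<1$, they approach $\R$ until $t=\tau(r_*)$ and recede afterwards. If
$sl(\varphi)<s$, they approach $\R$ for $0<t<T_0$, when this phase is present, and recede for
$t>T_2$. As $t\to\infty$ we have $D\to\infty$ and $c\to0$. So these zeros escape to infinity,
while their real part and the center of the cut tend to the centroid of the zeros of $\varphi'$.

\end{document}
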